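\documentclass[aps,prd,onecolumn,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\boldsymbol{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A single invariant for CP4, and basis-invariant conditions\\ for $\boldsymbol{CP}$ symmetry of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known conditions for a $CP$ symmetry of order 4 (CP4) are restricted to three Higgs doublets. They also ask for special eigenvectors, which must be searched for when eigenvalues are degenerate. We remove both limitations. For three doublets, we construct an explicit $8\times8$ matrix, polynomial in the couplings, whose determinant vanishes if and only if the potential has a CP4 symmetry. There are no exceptional points, and the kernel of the matrix also decides whether the symmetry is spontaneously broken. For any number $N$ of doublets and a $CP$ transformation of any order, we prove that the presence of the symmetry is equivalent to the solvability of an explicit linear system. This system is exponentially large in $N$. We give a much shorter test for generic CP4 models, and show that the general problem is NP-hard.
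\end{abstract}

\maketitle

\section{Introduction}

Extra Higgs doublets have been studied as a source of $CP$ violation since the work of Lee~\cite{Lee}. The first question about an $N$-Higgs-doublet model (NHDM) is therefore whether its potential conserves $CP$. The question is not trivial, because a $CP$ transformation may mix the doublets,
\be
\phi_a\to X_{ab}\phi_b^*\,,\qquad X\in U(N)\,,\label{GCP}
\ee
and $X$ depends on the basis. The order of the transformation does not: it is $2k$, where $k$ is the least positive integer with $(XX^*)^k=\id$. A symmetry of order 2 (CP2) is equivalent to the existence of a basis with real couplings~\cite{GH}. There are three-doublet models (3HDM) with CP4 and no real basis~\cite{IS}, and five-doublet models based on CP8 and CP16~\cite{IL}.

For two doublets, $CP$ conservation is equivalent to the vanishing of four polynomial invariants~\cite{GH}. With more doublets, the known criteria use eigenvectors of the matrix $\Lambda$ of quartic couplings. Conditions for CP2 were found by Nishi~\cite{Nishi} for $N=3$, and by Plantey and Solberg~\cite{PS} for all $N$. Conditions for CP4 in the 3HDM were found by Ivanov, Nishi, Silva and Trautner~\cite{INST}, and the method was extended to the other 3HDM symmetries in~\cite{VI}.

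To our knowledge, three problems have remained open. First, the criterion of~\cite{INST} requires a search inside degenerate eigenspaces, and an algorithm covering all degeneracies was left there for future work. Second, no conditions for CP4 are known in terms of basis invariants~\cite{INT}. Such conditions must exist on general grounds~\cite{Schwarz,ADGK}, but the invariant ring of the 3HDM is very large, and the recent study~\cite{BR} constructs its general elements only at low orders. Third, no conditions are known for CP4 with $N>3$, or for $CP$ symmetries of higher order in the general NHDM.

This paper addresses all three. Sections~\ref{sec:formalism} and~\ref{sec:forms} fix the notation. In section~\ref{sec:3HDM} we solve the first two problems with a single determinant. In section~\ref{sec:NHDM} we give necessary and sufficient conditions for every $N$ and every order, followed by a short test for generic CP4 models. We then discuss spontaneous breaking and computational cost. The appendices contain the proofs of two lemmas and of the hardness result.

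\section{Bilinear formalism}\label{sec:formalism}

\subsection{The potential}

We write the renormalizable NHDM potential as
\be
V=Y_{ab}(\phi_a^\dagger\phi_b)+Z_{abcd}(\phi_a^\dagger\phi_b)(\phi_c^\dagger\phi_d)\,,\qquad Z_{abcd}=Z_{cdab}\,.\label{V}
\ee
We regard $Y$ as a hermitian operator on $\CC^N$, and $Z$ as a hermitian operator on $\CC^N\otimes\CC^N$ with $\langle ac|Z|bd\rangle=Z_{abcd}$.

For $N=3$ we also use the bilinears $r_0=\phi_a^\dagger\phi_a/\sqrt3$ and $r_i=\phi_a^\dagger(t_i)_{ab}\phi_b$, where $2t_i$ are the Gell-Mann matrices~\cite{Nishi,IN}. In these variables
\be
V=M_0r_0+M_ir_i+\Lambda_0r_0^2+L_ir_0r_i+\Lambda_{ij}r_ir_j\,.\label{V2}
\ee
A basis change rotates the adjoint space $\RR^8$. Under it $M$ and $L$ are vectors, $\Lambda$ is a real symmetric tensor, and the symmetric tensor $d_{ijk}=2\Tr(\{t_i,t_j\}t_k)$ is invariant. As in~\cite{INST}, we define
\be
K_i=d_{ijk}\Lambda_{jk}\,,\qquad K^{(2)}_i=d_{ijk}(\Lambda^2)_{jk}\,.
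\ee
We call $M$, $L$, $K$ and $K^{(2)}$ the \emph{basic vectors}.

\subsection{The star product as a matrix}

Define the symmetric $8\times8$ matrices $(D_i)_{jk}=\sqrt3\,d_{ijk}$ and $D_x=x_iD_i$. The star product of two vectors is $x*y=D_xy$. Following~\cite{INST}, a nonzero vector $x$ is \emph{self-aligned} if $x*x$ is a multiple of $x$.

Diagonalizing the matrix $x_it_i$ brings any unit vector $x$ to the form $x_3=\sin\theta$, $x_8=\cos\theta$, with the other components zero. The standard values of $d_{ijk}$ then give
\be
D_x=c_0\id_{(12)}\oplus c_+\id_{(45)}\oplus c_-\id_{(67)}\oplus
\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix}_{(38)},\label{Dx}
\ee
where $c_0=\cos\theta$, $c_\pm=\cos(\theta\mp2\pi/3)$, and the subscripts label coordinate planes. In the plane $(38)$ we have $x*x=(\sin2\theta,-\cos2\theta)$, so there are two cases.
\begin{itemize}
\item If $\sin3\theta=0$, then $x$ is self-aligned. A permutation of the doublets brings it to the direction $x_8$, for which
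\be
D_8=\diag\left(1,1,1,-\tfrac12,-\tfrac12,-\tfrac12,-\tfrac12,-1\right).\label{D8}
\ee
\item If $\sin3\theta\ne0$, then $x$ is not self-aligned, and the five eigenvalues $c_0,c_+,c_-,1,-1$ of $D_x$ are distinct.
\end{itemize}

\section{Forms of $\boldsymbol{CP}$ symmetry}\label{sec:forms}

\subsection{Any number of doublets}

The potential \eqref{V} is invariant under \eqref{GCP} if and only if
\be
YX=XY^T\,,\qquad Z(X\otimes X)=(X\otimes X)Z^T\,.\label{inv}
\ee
A basis change replaces $X$ by $UXU^T$. We say that a $CP$ transformation is \emph{of type} $X_0$ if $X=UX_0U^T$ for some unitary $U$. The representative $X_0$ can be taken to be a direct sum of a unit matrix and $2\times2$ rotations~\cite{EGN}. Each finite order therefore has finitely many types. CP2 has the single type $X_0=\id$. The types of CP4 are
\be
X_0=\underbrace{\epsilon\oplus\dots\oplus\epsilon}_{q\ge1}\,\oplus\,\id_p\,,\qquad
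\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad N=p+2q\,.\label{types}
\ee

\subsection{CP4 with three doublets}

For $N=3$ the only type is $X_0=\epsilon\oplus1$. It acts on the adjoint space as an orthogonal map that preserves $d_{ijk}$. Its eigenvalues are $-1$ on the subspace $(123)$, $\pm i$ on $(4567)$, and $+1$ on $x_8$. Every CP4 transformation thus fixes exactly one direction, which is self-aligned. We call this direction its \emph{axis}.

\begin{lemma}\label{lem:axis}
Let $x$ be self-aligned. The potential \eqref{V2} has a CP4 symmetry with axis $x$ if and only if $[\Lambda,D_x]=0$ and all basic vectors are multiples of $x$.
\end{lemma}

This is Theorem~1 of~\cite{INST}, with its conditions on eigenvectors rewritten as a commutator. A short proof is included in Appendix~\ref{app:axis}. The advantage of this form is that the commutator is \emph{linear} in the unknown $x$. The remaining obstacle is the nonlinear requirement that $x$ be self-aligned.

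\section{Detecting a CP4 symmetry in the 3HDM}\label{sec:3HDM}

We now show that self-alignment can be replaced by further linear conditions. All conditions can then be collected in one matrix.

\subsection{Necessary and sufficient condition}

For a vector $u$, let $\Pi(u)=|u|^2\id_8-uu^T$. Define
\begin{align}
G_{ij}&=2\Tr(\Lambda^2D_iD_j)-2\Tr(\Lambda D_i\Lambda D_j)\,,\\
Q&=G+\Lambda G\Lambda+\sum_{u\in\{M,L,K,K^{(2)}\}}\big[\Pi(u)+\Pi(u*u)\big]\,.\label{Q}
\end{align}
The matrix $Q$ transforms in the same way as $\Lambda$, so $\det Q$ is a polynomial basis invariant. Each term in \eqref{Q} may be given any positive weight without affecting what follows. In particular, the unit in which $M$ is measured is irrelevant.

\begin{theorem}\label{thm:det}
A 3HDM potential has a CP4 symmetry if and only if
\be
\det Q=0\,.
\ee
The axes of its CP4 symmetries are exactly the self-aligned directions in $\ker Q$, and they span $\ker Q$.
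\end{theorem}

\begin{proof}
{\bf Step 1.} We have $x^TGx=\|[\Lambda,D_x]\|^2$, where $\|A\|^2=\Tr A^\dagger A$. Also $x^T\Pi(u)x=|u|^2|x|^2-(u\cdot x)^2$. Every term of $Q$ is therefore positive semidefinite, and a nonzero $x$ lies in $\ker Q$ if and only if
\begin{itemize}
\item[(a)] $[\Lambda,D_x]=0$;
\item[(b)] $[\Lambda,D_{\Lambda x}]=0$;
\item[(c)] $u$ and $u*u$ are multiples of $x$ for every basic vector $u$.
\end{itemize}

{\bf Step 2.} Let $x$ be self-aligned. If $x\in\ker Q$, then it is an axis by (a), (c) and Lemma~\ref{lem:axis}. Conversely, if $x$ is an axis, the lemma and self-alignment give (a) and (c). By \eqref{D8}, $x$ spans a one-dimensional eigenspace of $D_x$. Hence (a) makes $\Lambda x$ a multiple of $x$, and (b) follows.

{\bf Step 3.} It remains to show that a unit vector $x\in\ker Q$ which is not self-aligned is a linear combination of axes. If some basic vector were nonzero, (c) would make $x$ self-aligned. So all basic vectors vanish.

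Use the basis of \eqref{Dx}. The five eigenvalues of $D_x$ are distinct, so by (a) $\Lambda$ preserves each of the planes $(12)$, $(45)$, $(67)$ and $(38)$. On the last plane it commutes with a non-degenerate $2\times2$ matrix, and so has the form $\alpha\id+\beta D_x$. Thus $\Lambda x=\alpha x+\beta\,x*x$, and the restriction of (b) to this plane reads
\be
\beta^2\,[D_x,D_{x*x}]_{(38)}=0\,.
\ee
By \eqref{Dx}, $y\mapsto (D_y)_{(38)}$ is a linear bijection from the plane onto the real traceless symmetric $2\times2$ matrices. Two such matrices commute only if they are linearly dependent. Since $x$ and $x*x$ are independent, $\beta=0$.

Therefore $\Lambda$ is a multiple of the identity on $(38)$. By \eqref{Dx} it then commutes with $D_y$ for \emph{every} $y$ in that plane. Lemma~\ref{lem:axis} shows that the three self-aligned directions of the plane are all axes. They span the plane, which contains $x$.
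\end{proof}

The proof also locates the symmetry without any search. Take any nonzero $x\in\ker Q$, diagonalize the $3\times3$ matrix $x_it_i$, and place any non-degenerate eigenvalue last. In this basis $x_8$ is an axis. The rotation of $\phi_1,\phi_2$ described in Appendix~\ref{app:axis} then makes the potential invariant under $X=\epsilon\oplus1$.

\subsection{Examples}

Consider a potential with the symmetry $A_4$, generated by sign flips and cyclic permutations of the doublets. All basic vectors vanish and every eigenvalue of $\Lambda$ is degenerate. The eigenvalue test of~\cite{INST} does not apply, and the eigenvector test needs a search. Here the sign flips force $\Lambda$ to preserve the four planes in \eqref{Dx}, and the permutations make it proportional to the identity on $(38)$. Hence $Q$ annihilates this plane, and every such potential has CP4 symmetries with at least three different axes.

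The term $\Lambda G\Lambda$ cannot be omitted. Take $x$ as in \eqref{Dx} with $\sin3\theta\neq0$, and $M=L=0$. Let $\Lambda$ equal $D_x$ on $(38)$, and on the other three planes let it have the eigenvalues
\be
-\tfrac23c\pm\sqrt{\rho^2-\tfrac49c^2}\,,\qquad c=c_0,\,c_+,\,c_-\,.
\ee
Then $K=K^{(2)}=0$ and $Gx=0$. However, for large $\rho$ the spectrum of $\Lambda$ is simple and none of its eigenvectors is self-aligned, so there is no CP4 symmetry.

\section{Detecting a $\boldsymbol{CP}$ symmetry of any order in the NHDM}\label{sec:NHDM}

Now fix any $N\ge2$ and any unitary $X_0$, of finite or infinite order as a $CP$ transformation. With $X=UX_0U^T$, Eqs.~\eqref{inv} are nonlinear in the unknown $U$, but they are linear in its tensor power $U^{\otimes n}$. We will replace $U^{\otimes n}$ by an arbitrary operator $T$ with the same permutation symmetry. This discards both unitarity and the product form, so spurious solutions could appear. We prove that, for $n=6N^3$, none appear when the symmetry is absent.

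\subsection{Non-unitary basis changes}

Let $\mathcal V$ be the space of all pairs $v=(Y,Z)$ of operators on $\CC^N$ and $\CC^N\otimes\CC^N$, hermitian or not, with $\|v\|^2=\|Y\|^2+\|Z\|^2$. For $g\in GL(N,\CC)$ define
\begin{align}
g\cdot v&=\big(gYg^{-1},\ (g\otimes g)Z(g\otimes g)^{-1}\big)\,,\\
\tau v&=\big(X_0Y^TX_0^\dagger,\ (X_0\otimes X_0)Z^T(X_0\otimes X_0)^\dagger\big)\,.\label{tau}
\end{align}
The map $\tau$ is linear and unitary. Let $\mathcal W$ be the subspace that it fixes, and put
\be
\delta(v)=\min_{U\in U(N)}\ \min_{w\in\mathcal W}\|v-U\cdot w\|\,.
\ee
The minimum exists because $U(N)$ is compact. By \eqref{inv}, a potential has a symmetry of type $X_0$ exactly when $\delta(v)=0$.

\begin{lemma}\label{lem:dist}
If $Y$ and $Z$ are hermitian, then $\delta(v)\le(1+\sqrt2)\,\|v-g\cdot w\|$ for all $g\in GL(N,\CC)$ and all $w\in\mathcal W$.
\end{lemma}

Thus a potential without the symmetry cannot be approximated by symmetric ones even through nearly singular basis changes. This is a quantitative form of the comparison between real and complex symmetry strata in~\cite{Schwarz,ADGK}. The proof is in Appendix~\ref{app:dist}.

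\subsection{Necessary and sufficient conditions}

Let $m\ge2$ and $n=mN$. On $(\CC^N)^{\otimes n}$, write $Y_i$ for $Y$ acting on factor $i$, and $Z_{ij}$ for $Z$ acting on factors $i$ and $j$. The vector $|X_0\rangle_{ij}=\sum_{ab}(X_0)_{ab}|a\rangle_i|b\rangle_j$ fills the factors $i,j$ and leaves the others free. Let $|\omega\rangle$ be the totally antisymmetric unit vector in $(\CC^N)^{\otimes N}$, and let $|\Omega\rangle=|\omega\rangle^{\otimes m}$.

\begin{theorem}\label{thm:all}
Let $m\ge6N^2$. The potential \eqref{V} has a $CP$ symmetry of type $X_0$ if and only if there is an operator $T$ on $(\CC^N)^{\otimes n}$, commuting with all permutations of the factors, which solves the linear equations
\begin{align}
(Y_1-Y_2)\,T\,|X_0\rangle_{12}&=0\,,\label{T1}\\
(Z_{13}-Z_{24})\,T\,|X_0\rangle_{12}|X_0\rangle_{34}&=0\,,\label{T2}\\
\langle\Omega|T|\Omega\rangle&=1\,.\label{T3}
\end{align}
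For smaller $m$, solvability is still necessary for the symmetry.
\end{theorem}

We use the Brian\c{c}on--Skoda theorem~\cite{BS} in the following form. \emph{If $f,f_1,\dots,f_r$ are holomorphic near $0\in\CC^d$ and $|f|\le C\sum_j|f_j|$ there, then $f^d=\sum_jh_jf_j$ with $h_j$ holomorphic near $0$.} Deriving a polynomial identity from an inequality in this way goes back to Brownawell~\cite{Brownawell}. For arbitrary polynomial systems, the degree of such an identity can be exponential in the number of variables~\cite{Kollar}. Here hermiticity, through Lemma~\ref{lem:dist}, keeps it polynomial.

\begin{proof}
{\bf Step 1.} For any complex $N\times N$ matrix $g$, set $X=gX_0g^T$ and
\be
R(g)=\big(R_Y,R_Z\big)=\big(YX-XY^T,\ Z(X\otimes X)-(X\otimes X)Z^T\big)\,.
\ee
The entries $f_j(g)$ of $R(g)$ are homogeneous polynomials of degree 2 or 4. Substitute $T=g^{\otimes n}$ and use $(g\otimes g)|X_0\rangle=|X\rangle$. The components of the left sides of \eqref{T1} and \eqref{T2} become all the degree-$n$ products of an $f_j$ with a monomial. The left side of \eqref{T3} becomes $(\det g)^m$.

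If $UX_0U^T$ is a symmetry, then $R(U)=0$, so $T=U^{\otimes n}/(\det U)^m$ is a solution for any $m$. From now on we assume that there is no such symmetry, so that $\delta(v)>0$.

{\bf Step 2.} We bound $R(g)$ from below. Let $g$ have largest singular value 1 and smallest singular value $\sigma>0$. Put $y=g^{-1}\cdot v$, and let $w$ be the orthogonal projection of $y$ on $\mathcal W$. Since $\mathcal W=\ker(1-\tau)$, there is a constant $\kappa$, depending only on $X_0$, such that $\|y-w\|\le\kappa\|(1-\tau)y\|$. The first component of $(1-\tau)y$ is
\be
g^{-1}Yg-X_0g^TY^T(g^T)^{-1}X_0^\dagger=g^{-1}R_Y\,(g^T)^{-1}X_0^\dagger\,.
\ee
The second has the same form with $R_Z$, $g\otimes g$ and $X_0\otimes X_0$. Hence $\|(1-\tau)y\|\le\sigma^{-4}\|R(g)\|$. The action of $g$ increases norms by at most a factor $\sigma^{-2}$, so Lemma~\ref{lem:dist} gives
\be
\frac{\delta(v)}{1+\sqrt2}\le\|g\cdot(y-w)\|\le\kappa\,\sigma^{-6}\|R(g)\|\,.
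\ee
Since $|\det g|\le\sigma$, we obtain
\be
|\det g|^6\le C\,\|R(g)\|\,,\qquad C=(1+\sqrt2)\,\kappa/\delta(v)\,.\label{Loj}
\ee
Under $g\to sg$ with $0<s\le1$, the left side is multiplied by $s^{6N}$ and the right side by at least $s^4$. By continuity, \eqref{Loj} then holds for all $g$ near $0$, singular or not.

{\bf Step 3.} The Brian\c{c}on--Skoda theorem with $d=N^2$ puts $(\det g)^{6N^2}$, and hence $(\det g)^m$, in the ideal generated by the $f_j$ near $0$. Keeping the terms of degree $n$ in the Taylor series gives
\be
(\det g)^m=\sum_jh_j(g)f_j(g)\,,\label{cert}
\ee
where $h_j$ is a homogeneous polynomial of degree $n-\deg f_j$.

An operator $T$ that commutes with permutations defines a linear functional on homogeneous polynomials of degree $n$:
\be
\ell(g_{a_1b_1}\cdots g_{a_nb_n})=\langle a_1\dots a_n|T|b_1\dots b_n\rangle\,.
\ee
By Step 1, Eqs.~\eqref{T1} and \eqref{T2} imply $\ell(h_jf_j)=0$, while \eqref{T3} says $\ell((\det g)^m)=1$. This contradicts \eqref{cert}, so there is no solution.
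\end{proof}

The criterion can be stated with basis invariants alone. On the space of permutation-symmetric $T$, write the sum of the squared norms of the left sides of \eqref{T1} and \eqref{T2} as $\langle T,\mathcal QT\rangle$. Write the left side of \eqref{T3} as $\langle e,T\rangle$. The matrix $\mathcal Q$ is positive semidefinite and quadratic in the couplings. A basis change conjugates it by the unitary map $T\mapsto U^{\otimes n}T$, which multiplies $e$ by a phase. The coefficients of
\be
\chi_0(t)=\det(t+\mathcal Q)\,,\qquad \chi_1(t)=\det(t+\mathcal Q+ee^\dagger)
\ee
are therefore polynomial basis invariants. The system is solvable exactly when $e$ is not orthogonal to $\ker\mathcal Q$. Thus \emph{the symmetry is present if and only if $\chi_1$ vanishes at $t=0$ to lower order than $\chi_0$.} To test for a given finite order, one applies this to each of its finitely many types.

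\subsection{Detecting a generic CP4}

For almost all CP4 models a much smaller computation is enough. Let $H$ be $Y$, or any real linear combination of the hermitian matrices $Y_{ab}$, $Z_{abcc}$ and $Z_{accb}$. In a generic model of type \eqref{types}, $Y$ has $q$ double and $p$ simple eigenvalues. The following test applies whenever some $H$ has this pattern.

Go to any orthonormal eigenbasis of $H$ with the degenerate pairs listed first. Attach one phase to each of the $p+q$ eigenspaces. Rephasing the eigenspaces multiplies each component $v_j$ of $v=(Y,Z)$ by $e^{i\nu_j\cdot\alpha}$, where $\alpha$ is the vector of phases and $\nu_j\in\mathbb Z^{p+q}$. Let $\tilde v=\tau v$, with $X_0$ as in \eqref{types}.

\begin{theorem}[Generic CP4]\label{thm:generic}
Suppose that $H$ has $q$ double and $p$ simple eigenvalues. The potential has a CP4 symmetry of type \eqref{types} if and only if
\begin{itemize}
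\item $|v_j|=|\tilde v_j|$ for all $j$;
\item $\prod_j(v_j/\tilde v_j)^{k_j}=1$ for each $k$ in a basis of the lattice of integer relations $\sum_jk_j\nu_j=0$, where $j$ runs over the nonzero components.
\end{itemize}
\end{theorem}

\begin{proof}
{\bf Step 1.} Eqs.~\eqref{inv} and their partial traces give $HX=XH^T$. Since $H$ is real and diagonal, $X$ preserves its eigenspaces. The $p$ blocks of size one supply all the eigenvalues $+1$ of $XX^*$. Each $2\times2$ block thus has $XX^*=-\id$, so it is antisymmetric and equals $\epsilon$ up to a phase. Hence $X$ equals $X_0$ up to one phase per block. Conversely, every such $X$ is of type $X_0$.

{\bf Step 2.} For these $X$, Eqs.~\eqref{inv} read $v_j=e^{i\nu_j\cdot\alpha}\tilde v_j$, which implies both conditions. If the conditions hold, then $\nu_j\mapsto v_j/\tilde v_j$ defines a homomorphism from a sublattice of $\mathbb Z^{p+q}$ to $U(1)$. It extends to the whole lattice, and the extension supplies $\alpha$.
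\end{proof}

The relations can be found from a Smith normal form, as in the study of rephasing symmetries in~\cite{IKV}. A similar reduction to phases is used for generic tensor equivalence in~\cite{CEMQ}.

\section{Discussion and conclusions}

\subsection{Spontaneous breaking of CP4}

A nonzero neutral vacuum of the 3HDM preserves a CP4 symmetry of the potential if and only if
\be
Q\,\langle r\rangle=0\,.
\ee
To see this, choose the basis in which only $\phi_3$ has an expectation value. Then $\langle r\rangle$ points along $x_8$, and by Theorem~\ref{thm:det} it lies in $\ker Q$ exactly when it is an axis. A CP4 symmetry with this axis fixes the vacuum after an overall rephasing. Conversely, a CP4 symmetry that fixes the vacuum has $XX^*=\diag(-1,-1,1)$, so its axis is $x_8$. The criterion of~\cite{INST} was formulated for models with no other symmetry; the present one needs no such assumption.

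\subsection{The cost of a general test}

At $m=6N^2$, the system of Theorem~\ref{thm:all} has $\binom{6N^3+N^2-1}{N^2-1}=e^{O(N^2\log N)}$ unknowns. It is an exact characterization, but at this $m$ it is far too large for parameter scans. We have not optimized $m$, and we claim no gain in running time over general solvers for real polynomial equations. Unless $\mathrm P=\mathrm{NP}$, however, no test that is valid for all potentials can run in polynomial time.

\begin{theorem}\label{thm:hard}
For potentials whose couplings have rational real and imaginary parts, with $N$ part of the input, each of the following problems is NP-hard:
\begin{itemize}
\item for any fixed $p\geq0$, deciding whether there is a CP4 symmetry of type \eqref{types};
\item deciding whether there is a CP2 symmetry, that is, a real basis.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:hard}. The hard instances have highly degenerate spectra, so the theorem is consistent with the good practical performance of eigenvector methods such as that of~\cite{PS}.

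\subsection{Conclusions}

In the 3HDM, CP4 symmetry is equivalent to the vanishing of the single invariant $\det Q$. The test needs no eigenvectors of $\Lambda$, holds at every point of parameter space, and can be carried out in exact arithmetic. For any number of doublets, a $CP$ symmetry of any order is equivalent to the solvability of Eqs.~\eqref{T1}--\eqref{T3}, and generic CP4 models are recognized by the short test of Theorem~\ref{thm:generic}. We leave open the smallest sufficient value of $m$, and whether a determinant of modest size exists for $N=4$ or $5$.

\appendix

\section{CP4 with a given axis}\label{app:axis}

We prove Lemma~\ref{lem:axis}. Choose the basis in which $x$ points along $x_8$. By \eqref{D8}, $[\Lambda,D_8]=0$ means that $\Lambda$ is block-diagonal with respect to $(123)$, $(4567)$ and $x_8$.

Suppose that there is a CP4 symmetry with this axis. It commutes with $\Lambda$ and has disjoint spectra on the three subspaces, so $\Lambda$ is block-diagonal. It also fixes the basic vectors, so they lie on the axis.

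For the converse, put $z=(\phi_1^\dagger\phi_3,\ \phi_2^\dagger\phi_3)^T=(r_4+ir_5,\ r_6+ir_7)^T$. The $4\times4$ block contributes
\be
z^\dagger hz+\re(z^Tsz)
\ee
to the potential, with $h$ hermitian and $s$ complex symmetric. As a real operator, this block is $z\mapsto hz+s^*z^*$. The complex-linear part of its square is $h^2+s^\dagger s$.

For $i=1,2,3$, the restriction of $d_{ijk}r_jr_k$ to $(4567)$ is $\pm\frac12z^\dagger\sigma_iz$, with $\sigma_i$ the Pauli matrices. Its restrictions to $(123)$ and to $x_8$ vanish. An antilinear map has zero real trace, so
\be
K_i=\pm\Tr(\sigma_ih)\,,\qquad K_i^{(2)}=\pm\Tr\big[\sigma_i(h^2+s^\dagger s)\big]\,,\qquad i=1,2,3\,.
\ee
These components vanish by assumption. Hence $h$ and $s^\dagger s$ are multiples of the identity. By the Takagi factorization, a unitary change of $\phi_1,\phi_2$ makes $s$ a real multiple of the identity too.

The transformation $X=\epsilon\oplus1$ maps $(z_1,z_2)$ to $(z_2^*,-z_1^*)$, reverses $r_1,r_2,r_3$, and fixes $r_0$ and $r_8$. In the new basis it therefore preserves every term of the potential. \qed

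\section{Distance to the symmetric potentials}\label{app:dist}

We prove Lemma~\ref{lem:dist}. The argument combines a decomposition of Mostow type~\cite{Mostow} with the convexity used by Kempf and Ness~\cite{KN}. We derive what is needed of both.

{\bf Step 1.} The closed group $\mathcal S=\{S\in GL(N,\CC): SX_0S^T=X_0\}$ commutes with $\tau$, and so preserves $\mathcal W$. We may replace $(g,w)$ by $(gS,S^{-1}\cdot w)$ without changing $g\cdot w$. The function $F(g)=\Tr[\log(g^\dagger g)]^2$ has compact sublevel sets in $GL(N,\CC)$, so we may assume that $g$ minimizes $F$ on $g\mathcal S$. Write $g=Ue^A$ with $U$ unitary and $A$ hermitian. Replacing $v$ by $U^{-1}\cdot v$, we may assume $g=e^A$.

For hermitian $B$, put $\vartheta(B)=-X_0B^TX_0^\dagger$. If $\vartheta(B)=B$, then $e^{tB}\in\mathcal S$, and minimality gives
\be
0=\frac{d}{dt}\Tr\big[\log(e^{tB}e^{2A}e^{tB})\big]^2\Big|_{t=0}=8\,\Tr(AB)\,.\label{stat}
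\ee

{\bf Step 2.} Let $\hat B$ be the generator of the action of $e^{tB}$ on $\mathcal V$:
\be
\hat B(Y,Z)=\big([B,Y],\ [B\otimes\id+\id\otimes B,Z]\big)\,.
\ee
It is self-adjoint, and $\tau\hat B\tau^{-1}=\widehat{\vartheta(B)}$. Define a hermitian matrix $\mu$ by $\Tr(\mu B)=\langle w,\hat Bw\rangle$ for all hermitian $B$. Since $\tau$ is unitary and fixes $w$, we have $\Tr(\mu B)=\Tr(\mu\,\vartheta(B))$. The map $\vartheta$ is orthogonal, so $\vartheta(\mu)=\mu$. Taking $B=\mu$ in \eqref{stat} yields $\langle w,\hat Aw\rangle=0$.

{\bf Step 3.} Let $u=g\cdot w=e^{\hat A}w$, and let $w_a$ be the component of $w$ in the eigenspace of $\hat A$ with eigenvalue $a$. Step 2 says that $\sum_aa\|w_a\|^2=0$. Using $e^a\ge1+a$, we find
\be
\|u-w\|^2=\sum_a(e^a-1)^2\|w_a\|^2\le\sum_a(e^{2a}-1-2a)\|w_a\|^2=\|u\|^2-\|w\|^2\,.\label{conv}
\ee
The form $I(Y,Z)=\Tr Y^2+\Tr Z^2$ is invariant under $GL(N,\CC)$. Write $u=u'+iu''$, where $u'$ and $u''$ are pairs of hermitian operators. Then
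\be
\|w\|^2\ge\re I(w)=\re I(u)=\|u\|^2-2\|u''\|^2\,.
\ee
Because $v$ is hermitian, $\|u''\|\le\|u-v\|$. Together with \eqref{conv}, this gives $\|u-w\|\le\sqrt2\,\|u-v\|$. Finally, $\delta(v)\le\|v-w\|\le(1+\sqrt2)\|v-u\|$. \qed

\section{Potentials built from graphs}\label{app:hard}

We prove Theorem~\ref{thm:hard}. Lubiw~\cite{Lubiw} showed that it is NP-complete to decide whether a graph has an automorphism of order 2 that fixes no vertex. We encode this problem in a potential. For reductions of graph isomorphism to unitary equivalence of tensors, see~\cite{CGQTZ}.

{\bf Step 1.} Let $A$ be the adjacency matrix of a simple graph. To each vertex $a$, attach a copy $E_a$ of a fixed space of doublets, with a fixed potential $V_0$ whose quartic operator is $Z_0$. Let $\rho_a$ be the sum of $\phi^\dagger\phi$ over the doublets of $E_a$, and set
\be
V=\sum_a\big[V_0(E_a)+\lambda\rho_a^2\big]+\sum_{a\ne b}A_{ab}\rho_a\rho_b\,.
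\ee
The integer $\lambda$ is chosen so that all eigenvalues of $Z_0+\lambda$ exceed 1. Then $Z=Z_0+\lambda$ on $E_a\otimes E_a$, and $Z=A_{ab}\in\{0,1\}$ on $E_a\otimes E_b$ for $a\neq b$.

For both $Z$ and $Z^T$, the eigenvectors with eigenvalue above 1 span $\bigoplus_aE_a\otimes E_a$. If $X$ solves \eqref{inv}, then $X\otimes X$ preserves this subspace. A vector $\xi\otimes\xi$ belongs to it only if $\xi$ lies in a single $E_b$. Hence $XE_a=E_{\pi(a)}$ for some permutation $\pi$, and \eqref{inv} makes $\pi$ an automorphism of the graph. If $X^T=\pm X$, then $\pi^2=1$.

{\bf Step 2.} For CP4 with $p=0$, take one doublet per vertex and $V_0=0$. The condition $XX^*=-\id$ is equivalent to $X^T=-X$, so $\pi$ fixes no vertex. Conversely, an automorphism of order 2 with no fixed vertex gives a symmetry, with a block $\epsilon$ on each exchanged pair.

For $p>0$, add $p$ non-interacting doublets with distinct nonzero mass terms. Since $X$ commutes with $Y$, it maps each of them to itself. They supply all the eigenvalues $+1$ of $XX^*$, and we are back at $p=0$.

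{\bf Step 3.} For CP2, take three doublets per vertex. Let $V_0$ be invariant under $X_4=\epsilon\oplus1$ and have no CP2 symmetry. Such potentials exist~\cite{IS}. They can be chosen with rational couplings, because the potentials with CP2 form a closed set.

A CP2 symmetry of $V$ has $X^T=X$. A fixed vertex of $\pi$ would give a CP2 symmetry of $V_0$, so there is none. Conversely, given an automorphism of order 2 with no fixed vertex, put the off-diagonal blocks $X_4$ and $X_4^T$ on each exchanged pair. Transposing \eqref{inv} shows that $X_4^T$ is also a symmetry of $V_0$. The resulting symmetric matrix $X$ is therefore a CP2 symmetry of $V$. \qed

\begin{thebibliography}{99}
\bibitem{Lee} T.~D.~Lee, Phys.\ Rev.\ D {\bf 8}, 1226 (1973).
\bibitem{GH} J.~F.~Gunion and H.~E.~Haber, Phys.\ Rev.\ D {\bf 72}, 095002 (2005).
\bibitem{IS} I.~P.~Ivanov and J.~P.~Silva, Phys.\ Rev.\ D {\bf 93}, 095014 (2016).
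\bibitem{IL} I.~P.~Ivanov and M.~Laletin, \emph{Multi-Higgs models with CP-symmetries of increasingly high order}, arXiv:1804.03083.
\bibitem{Nishi} C.~C.~Nishi, \emph{CP violation conditions in N-Higgs-doublet potentials}, arXiv:hep-ph/0605153.
\bibitem{PS} R.~Plantey and M.~Aa.~Solberg, \emph{Computable conditions for order-2 CP symmetry in NHDM potentials}, arXiv:2404.02004.
\bibitem{INST} I.~P.~Ivanov, C.~C.~Nishi, J.~P.~Silva and A.~Trautner, \emph{Basis-invariant conditions for CP symmetry of order 4}, arXiv:1810.13396.
\bibitem{VI} I.~de Medeiros Varzielas and I.~P.~Ivanov, \emph{Recognizing symmetries in 3HDM in basis-independent way}, arXiv:1903.11110.
\bibitem{INT} I.~P.~Ivanov, C.~C.~Nishi and A.~Trautner, \emph{Beyond basis invariants}, arXiv:1901.11472.
\bibitem{Schwarz} G.~W.~Schwarz, Publ.\ Math.\ IH\'ES {\bf 51}, 37 (1980).
\bibitem{ADGK} P.~Azzi, R.~Desmorat, J.~Grivaux and B.~Kolev, \emph{On the isotropy stratification of a real representation of a compact Lie group}, arXiv:2301.08599.
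\bibitem{BR} E.~Bryan and A.~Rajaraman, \emph{The Hilbert series and the flavor invariants of the 3HDM}, arXiv:2604.18895.
\bibitem{IN} I.~P.~Ivanov and C.~C.~Nishi, Phys.\ Rev.\ D {\bf 82}, 015014 (2010).
\bibitem{EGN} G.~Ecker, W.~Grimus and H.~Neufeld, J.\ Phys.\ A {\bf 20}, L807 (1987).
\bibitem{BS} J.~Brian\c{c}on and H.~Skoda, C.\ R.\ Acad.\ Sci.\ Paris A {\bf 278}, 949 (1974); J.~Sznajdman, \emph{An elementary proof of the Brian\c{c}on--Skoda theorem}, Ann.\ Fac.\ Sci.\ Toulouse {\bf 19}, 675 (2010), arXiv:0807.0142.
\bibitem{Brownawell} W.~D.~Brownawell, Ann.\ Math.\ {\bf 126}, 577 (1987).
\bibitem{Kollar} J.~Koll\'ar, J.\ Amer.\ Math.\ Soc.\ {\bf 1}, 963 (1988).
\bibitem{IKV} I.~P.~Ivanov, V.~Keus and E.~Vdovin, J.\ Phys.\ A {\bf 45}, 215201 (2012).
\bibitem{CEMQ} J.~Chizewer, S.~Everett, D.~Mithal and Y.~Qiao, \emph{Random tensor isomorphism under orthogonal and unitary actions}, arXiv:2603.27128.
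\bibitem{Mostow} G.~D.~Mostow, Mem.\ Amer.\ Math.\ Soc.\ {\bf 14}, 31 (1955).
\bibitem{KN} G.~Kempf and L.~Ness, Lecture Notes in Math.\ {\bf 732}, 233 (1979).
\bibitem{Lubiw} A.~Lubiw, \emph{Some NP-complete problems similar to graph isomorphism}, SIAM J.\ Comput.\ {\bf 10}, 11 (1981).
\bibitem{CGQTZ} Z.~Chen, J.~A.~Grochow, Y.~Qiao, G.~Tang and C.~Zhang, \emph{On the complexity of isomorphism problems for tensors, groups, and polynomials III: actions by classical groups}, arXiv:2306.03135.
\end{thebibliography}

\end{document}
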